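\documentclass[11pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{definition}[thm]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\up}[1]{\lceil #1\rceil_G}
\DeclareMathOperator{\LCA}{LCA}
\DeclareMathOperator{\dis}{dis}
\DeclareMathOperator{\med}{med}
\DeclareMathOperator{\col}{col}

\title{Aligning Merge Trees with Few Outliers:\\ The Optimal Trade-off for the Interleaving Distance}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Geodesics and averages of merge trees are easy to compute once the trees carry common labels. For unlabeled trees with $n$ vertices, the best general polynomial-time guarantee for finding such labels loses a factor $O(n)$ against the interleaving distance $d_I$.
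In this paper, we determine what can be achieved if an $\eps$-fraction of the leaves may stay unlabeled.
We give a deterministic polynomial-time algorithm with distortion at most $\lceil 2\sigma/\eps\rceil\, d_I$, where $\sigma\le 1+\log_2 n$ is the Strahler number, and we prove that distortion $(c\sigma/\eps)\,d_I$ is NP-hard to attain, for an absolute constant $c>0$.
The algorithm allows arbitrary leaf weights and outliers in the input. In that generality its logarithmic dependence on $n$ is optimal up to a factor $O(\log\log n)$ under the Exponential Time Hypothesis.
We further obtain the factor $O(\eps^{-1}\log n)$ for contour trees and for the Gromov--Hausdorff distance between metric trees.
\end{abstract}

%-------------------------
\section{Introduction}
\label{sec:intro}

A scalar field is often summarized by a tree. The merge tree records how components of sublevel sets appear and join, and the contour tree~\cite{CSA} does the same for level sets. To compare fields, track features, or average an ensemble through these summaries, one must first decide which part of one tree corresponds to which part of another.

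The interleaving distance $d_I$ of Morozov, Beketayev, and Weber~\cite{MBW} measures how good such a correspondence can be. Building on~\cite{MS}, Gasparovic, Munch, Oudot, Turner, Wang, and Wang~\cite{GMOTWW} proved that $d_I$ is attained by a common labeling of the two trees. They also showed how to compute geodesics and $1$-centers from matrices once labels are available. Their aim was statistics on tree-valued summaries, and the step that remained was to \emph{find} good labels. Applications of their work take this step heuristically~\cite{Yan,Curry}. We are interested in taking it with a guarantee.

\paragraph{Related work}
Agarwal, Fox, Nath, Sidiropoulos, and Wang~\cite{AFNSW} showed that $d_I$, and the Gromov--Hausdorff distance between metric trees, are NP-hard to approximate within a factor smaller than $3$. They gave an $O(\min\{n,\sqrt{rn}\})$-approximation, where $r$ is the ratio of the longest to the shortest edge. We know of no better published guarantee. Exact algorithms are exponential in a local size parameter~\cite{TW,MSW}. Breitung, Gervens, and P\"orzgen~\cite{BGP} recently noted that no approximation algorithm for trees is known for the bijective distortion distances that they study. We are also unaware of a polylogarithmic guarantee for contour trees. Other recent work concerns the geometry of $d_I$ and the averages it defines~\cite{BG,PGPR,THM}.

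In visualization, merge trees are commonly compared by constrained edit distances, which can be computed by dynamic programming~\cite{SMKN,PVDT}. These are unstable when nearby saddles exchange order. The usual remedy is to merge close saddles beforehand; see~\cite{Peg} for its shortcomings and~\cite{WLG} for an alternative heuristic. Our algorithm can be read as a rule for merging saddles that is provably faithful to $d_I$.

Discarding a small part of the data is a standard way to make a worst-case distance robust. It underlies the Gromov--Prokhorov distance~\cite{GPW}, partial shape matching~\cite{BBBK}, and metric embeddings with outliers~\cite{SWW}. Our algorithms combine three classical tools: shifted grids~\cite{HoMa}, hub labels for trees~\cite{Peleg}, and matching-based recursions for common subtrees~\cite{Matula,StWa}. The lower bounds use H\aa stad's Fourier decoding of long codes~\cite{Hastad} and the product test analyzed in~\cite{HaMo,SoWr}.

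\paragraph{Our contributions}
Put nonnegative weights on the leaves, for instance equal weights, persistence, or volume. Let $\sigma$ be the smaller of the two Strahler numbers. This is the least nesting depth of a branch decomposition, and it is at most $1+\log_2 n$.

In Section~\ref{sec:merge}, we compute in polynomial time a common labeling that covers all but an $\eps$-fraction of the weight and has distortion at most
\[
\lceil 2\sigma/\eps\rceil\; d_I(T,T')
\]
(Corollary~\ref{cor:dI}). The algorithm also competes with labelings that themselves discard outliers (Theorem~\ref{thm:merge}). It rests on a structural fact: interleaved trees become \emph{isomorphic} after their heights are rounded to a suitable grid and a few leaves are removed (Proposition~\ref{prop:structure}). The method extends to metric trees, including the bijective setting (Corollary~\ref{cor:GH}). In Section~\ref{sec:contour}, we obtain the factor $O(\eps^{-1}\log n)$ for contour trees (Theorem~\ref{thm:contour}).

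Section~\ref{sec:lower} shows that the trade-off for merge trees is optimal. Unless $\mathrm{P}=\mathrm{NP}$, the best ratio attainable in polynomial time is $\Theta(\sigma/\eps)$ for all fixed $\sigma\ge4$ and $\eps\le1/2$, with absolute implied constants (Theorem~\ref{thm:NP}). Theorem~\ref{thm:ETH} treats the dependence on $n$. Section~\ref{sec:background} contains the background, and Section~\ref{sec:discussion} lists the questions that remain.

%-------------------------
\section{Background}
\label{sec:background}

Throughout, $n$ is the total number of vertices of the two input trees, $[k]=\{1,\dots,k\}$, and $0<\eps<1$. Numerical inputs are rational. For our algorithms, polynomial time means polynomial in the input length and in $1/\eps$.

\subsection{Merge Trees and Partial Labelings}

A \emph{merge tree} $(T,f)$ is a finite rooted tree, viewed as a continuous object, with a height function that increases strictly toward the root. The top edge is a ray going to $+\infty$. For points $x,y\in T$ we write
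\[
M(x,y)=f(\LCA(x,y))
\]
for the height of their lowest common ancestor, so that $M(x,x)=f(x)$. Primes refer to a second tree $(T',f')$. We fix nonnegative weights $w$ on the leaves of both trees, with total weight $W$.

\begin{definition}
A \textbf{partial labeling} is a finite set $\Pi\subseteq T\times T'$, whose elements are called labels. Its \textbf{distortion} is
\[
\dis(\Pi)=\max_{(x,x'),(y,y')\in\Pi}|M(x,y)-M'(x',y')|.
\]
A leaf of either tree is \textbf{covered} if it occurs in a label, and $w(\Pi)$ is the total weight of the covered leaves. We set $\OPT_\delta=\max\{w(\Pi):\dis(\Pi)\le\delta\}$.
\end{definition}

The following characterization may be taken as the definition of $d_I$.

\begin{thm}[{\cite[Theorem 4.1 and Corollary 4.4]{GMOTWW}}]
\label{thm:source}
The interleaving distance $d_I(T,T')$ is the minimum of $\dis(\Pi)$ over the partial labelings that cover every leaf of both trees.
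\end{thm}

A nonempty partial labeling \emph{spans} subtrees $S\subseteq T$ and $S'\subseteq T'$, consisting of the labeled points and their ancestors. These are labeled merge trees whose labeled interleaving distance is $\dis(\Pi)$. Hence $d_I(S,S')\le\dis(\Pi)$, and the constructions of geodesics and midpoints in~\cite[Section 3]{GMOTWW} apply to them.

\subsection{The Strahler Number}

\begin{definition}
Give each leaf the order $1$. Give every other vertex the largest order among its children, increased by one if at least two children attain it. The \textbf{Strahler number} $\sigma(T)$ is the largest order in $T$.
\end{definition}

A vertex of order $j$ has at least $2^{j-1}$ leaves below it, so $\sigma(T)\le1+\log_2n$.

\begin{lem}
\label{lem:hubs}
Each point $x\in T$ can be given a set $H(x)$ of at most $\sigma(T)$ heights so that $M(x,y)\in H(x)\cup H(y)$ for all $x,y\in T$.
\end{lem}

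\begin{proof}
At each internal vertex, mark the edge to one child of largest order. Let $H(x)$ consist of $f(x)$ and the heights of the vertices that the upward path from $x$ enters through an unmarked edge. The order never decreases along this path, and it increases at each such entry. Thus $|H(x)|\le\sigma(T)$.

If one of $x,y$ is an ancestor of the other, then $M(x,y)$ is $f(x)$ or $f(y)$. Otherwise their upward paths enter $\LCA(x,y)$ through different edges, and one of these is unmarked.
\end{proof}

%-------------------------
\section{Aligning Merge Trees}
\label{sec:merge}

In this section, we prove our main algorithmic result. Let $\sigma=\min\{\sigma(T),\sigma(T')\}$.

\begin{thm}
\label{thm:merge}
Given weighted merge trees $T,T'$ and numbers $\delta>0$ and $\eps$, a deterministic polynomial-time algorithm finds a partial labeling $\Pi$ with
\[
\dis(\Pi)\le\lceil2\sigma/\eps\rceil\,\delta
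\qquad\text{and}\qquad
w(\Pi)\ge(1-\eps)\,\OPT_\delta .
\]
\end{thm}

\subsection{Rounding to a Grid}

A \emph{grid} of step $L$ is a set $G=\theta+L\Z$. Let $\up h$ be the least element of $G$ that is at least $h$. The \emph{rounded tree} $T_G$ has as nodes the points of $T$ with height in $G$, and the parent of a node is its ancestor $L$ higher. For $x\in T$, let $\hat x\in T_G$ be the ancestor of $x$ at height $\up{f(x)}$.

\begin{definition}
A \textbf{common subtree} of $T_G$ and $T'_G$ is a bijection $\phi$ between upward closed sets of nodes that preserves heights and parents. A partial labeling is \textbf{exact on $G$} if $\up{M(x,y)}=\up{M'(x',y')}$ for any two of its labels $(x,x')$ and $(y,y')$, possibly equal.
\end{definition}

An exact partial labeling has distortion less than $L$.

\begin{lem}
\label{lem:exact}
A partial labeling $\Pi$ is exact on $G$ if and only if some common subtree $\phi$ satisfies $\phi(\hat x)=\hat x'$ for all $(x,x')\in\Pi$.
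\end{lem}

\begin{proof}
For $g\in G$, the ancestors of $x$ and $y$ at height $g$ exist and coincide exactly when $g\ge\up{M(x,y)}$. So $\up{M(x,y)}$ is the height of the lowest common ancestor of $\hat x$ and $\hat y$ in $T_G$, and common subtrees preserve this height.

Conversely, let $\Pi$ be exact. For each label $(x,x')$ and each $g\in G$ with $g\ge\up{f(x)}=\up{f'(x')}$, send the ancestor of $x$ at height $g$ to the ancestor of $x'$ at height $g$. By the first sentence of the proof, this map is well defined and injective. It preserves heights and parents by construction.
\end{proof}

A single label takes part in many merge heights, and any of them might be rounded differently in the two trees. Lemma~\ref{lem:hubs} lets each label be responsible for only $\sigma$ of them.

\begin{prop}
\label{prop:structure}
Let $\dis(\Pi)\le\delta$ with $\delta>0$, and let $G_a=(a+q\Z)\delta$ for $a\in[q]$. There are subsets $\Pi_a\subseteq\Pi$ such that $\Pi_a$ is exact on $G_a$ and each label is missing from at most $2\sigma$ of the sets $\Pi_a$.
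\end{prop}

\begin{proof}
Assume that $\sigma=\sigma(T)$. Put $(x,x')$ in $\Pi_a$ if $G_a\cap[h-\delta,h+\delta)=\emptyset$ for every $h\in H(x)$. Each of these intervals contains exactly two multiples of $\delta$, so it excludes at most two values of $a$.

Let $(x,x'),(y,y')\in\Pi_a$ and $h=M(x,y)$. Since $h\in H(x)\cup H(y)$, all numbers in $[h-\delta,h+\delta]$ are rounded up to the same element of $G_a$. This interval contains $M'(x',y')$.
\end{proof}

\subsection{The Algorithm}

\begin{lem}
\label{lem:DP}
Suppose we are given a grid $G$ and a finite list of pairs $(v,v')\in T_G\times T'_G$ of equal height, with scores $s(v,v')\ge0$. All other pairs have score $0$. A common subtree maximizing $\sum_v s(v,\phi(v))$ can be found in polynomial time.
\end{lem}

\begin{proof}
Call $g\in G$ \emph{active} if it is the height of a listed pair or the rounded height of a vertex of either tree. If $g_1<g_2$ are consecutive active levels, then neither tree has a vertex with height in $(g_1,g_2-L]$. A common subtree on the active levels therefore extends upward to the levels between them, and we may discard the inactive levels.

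Two finite rooted trees remain, with at most $n$ nodes on each level and one node on the top level. Let $\Phi(v,v')$ be the best score obtainable at and below $v$ and $v'$ when these nodes are matched. Then
\[
\Phi(v,v')=s(v,v')+\max_{\mathcal N}\sum_{(c,c')\in\mathcal N}\Phi(c,c'),
\]
where $\mathcal N$ ranges over the matchings, not necessarily perfect, between the children of $v$ and those of $v'$. Each value is computed by one maximum-weight bipartite matching.
\end{proof}

Set $q=\lceil2\sigma/\eps\rceil$. The algorithm performs the following steps for each $a\in[q]$ and returns the heaviest result.
\begin{description}
\item[(A-1)] Round both trees to $G_a$. For a node $v$, let $w(v)$ be the weight of the leaves $x$ with $\hat x=v$.
\item[(A-2)] Find an optimal common subtree $\phi$ for the scores $s(v,v')=w(v)+w(v')$.
\item[(A-3)] Form the labels $(x,\phi(\hat x))$ and $(\phi^{-1}(\hat x'),x')$, for all leaves $x\in T$ and $x'\in T'$ for which they are defined.
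\end{description}

\begin{proof}[Proof of Theorem~\ref{thm:merge}]
By Lemma~\ref{lem:exact}, the labeling in (A-3) is exact on $G_a$, so its distortion is less than $q\delta$. Its weight is at least the score of $\phi$.

Let $\Pi^*$ attain $\OPT_\delta$. By Proposition~\ref{prop:structure}, each leaf covered by $\Pi^*$ is covered by at least $q-2\sigma\ge(1-\eps)q$ of the sets $\Pi^*_a$. Hence $w(\Pi^*_a)\ge(1-\eps)\OPT_\delta$ for some $a$. For this $a$, Lemma~\ref{lem:exact} gives a common subtree of score at least $w(\Pi_a^*)$, and (A-2) does at least as well.
\end{proof}

We now remove the parameter $\delta$. The second part of the next corollary shows that no particular leaf has to be sacrificed.

\begin{cor}
\label{cor:dI}
The following can be computed in polynomial time.
\begin{itemize}
\item[(i)] A partial labeling of weight at least $(1-\eps)W$ and distortion at most $\lceil2\sigma/\eps\rceil\,d_I(T,T')$.
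\item[(ii)] A list of partial labelings with the same distortion bound, such that every leaf is covered by at least a $(1-2\eps)$-fraction of the list.
\end{itemize}
\end{cor}

\begin{proof}
(i) If $d_I=0$, the trees are isomorphic, and tree isomorphism gives the labeling. Otherwise $d_I$ is a positive difference of two vertex heights, or half of such a difference~\cite[Lemma 5.1]{AFNSW}. Run Theorem~\ref{thm:merge} for all these values of $\delta$, and use the least one whose output has weight at least $(1-\eps)W$. By Theorem~\ref{thm:source}, the value $\delta=d_I$ qualifies.

(ii) We use multiplicative weights. Start with unit weights. Repeat $t=\lceil2\eps^{-1}\log_2n\rceil$ times: apply (i), and double the weights of the uncovered leaves. The final total weight is at most $n(1+\eps)^t$. A leaf missed $j$ times has weight $2^j$, so $j\le\log_2n+t\log_2(1+\eps)\le2\eps t$.
\end{proof}

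\subsection{Metric Trees}

Let $(X,d)$ be a finite metric tree. For a vertex $r$, let $X^r$ be the merge tree with height function $-d(r,\cdot)$ and a ray attached above $r$. By~\cite[Theorem 4.4]{AFNSW}, the Gromov--Hausdorff distance satisfies
\begin{equation}
\label{eq:GH}
\tfrac12\,d_{GH}(X,X')\le\min_{r,r'}d_I(X^r,X'^{r'})\le14\,d_{GH}(X,X').
\end{equation}
Given masses $\mu,\mu'$ on the vertices, a \emph{plan} is a nonnegative measure on pairs of vertices whose marginals are at most $\mu$ and $\mu'$. Its \emph{metric distortion} is the maximum of $|d(x,y)-d'(x',y')|$ over $(x,x')$ and $(y,y')$ in its support.

\begin{cor}
\label{cor:GH}
For metric trees $X,X'$, the following can be computed in polynomial time.
\begin{itemize}
\item[(i)] Subtrees $Y\subseteq X$ and $Y'\subseteq X'$ that contain a $(1-\eps)$-fraction of the leaf weight and satisfy $d_{GH}(Y,Y')\le O(\eps^{-1}\log n)\,d_{GH}(X,X')$.
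\item[(ii)] Given $\delta>0$, a plan of metric distortion $O(\eps^{-1}\log n)\,\delta$ whose mass is at least $1-\eps$ times that of any plan of metric distortion at most $\delta$. If all masses are $0$ or $1$, the output is a partial bijection.
\end{itemize}
\end{cor}

\begin{proof}
(i) Apply Corollary~\ref{cor:dI}(i) to $X^r$ and $X'^{r'}$ for all $r,r'$, and keep the output $\Pi$ of least distortion. Move any labeled point on an added ray down to $r$ or $r'$. This replaces $M,M'$ by $\min\{M,0\},\min\{M',0\}$ and does not increase the distortion. Let $Y,Y'$ consist of the roots and the paths joining them to the labeled points. Then \eqref{eq:GH} gives both $d_{GH}(Y,Y')\le2\dis(\Pi)$ and $\dis(\Pi)\le O(\eps^{-1}\log n)\,d_{GH}(X,X')$.

(ii) Fix a heaviest plan of metric distortion at most $\delta$. By trying all pairs, we may assume that $(r,r')$ is in its support. We have $2M(x,y)=d(x,y)-d(r,x)-d(r,y)$, so the support is a partial labeling of $X^r,X'^{r'}$ with distortion at most $3\delta/2$. Use the grids of Proposition~\ref{prop:structure} for this value, with $q=\lceil2\sigma/\eps\rceil$. Apply Lemma~\ref{lem:DP} with the scores $\min\{\mu(v),\mu'(v')\}$, where $\mu(v)$ is the mass of the vertices $x$ with $\hat x=v$.

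For some grid, an exact part of the support carries a $(1-\eps)$-fraction of the plan's mass, so the optimal score is at least that large. For each matched pair $(v,v')$, transport mass $\min\{\mu(v),\mu'(v')\}$ between the corresponding vertices, integrally if the masses are integers. The support of this plan is exact. Since $d(x,y)=2M(x,y)-M(x,x)-M(y,y)$, its metric distortion is at most $6q\delta$.
\end{proof}

%-------------------------
\section{Aligning Contour Trees}
\label{sec:contour}

A \emph{contour tree} $(R,f)$ is a finite tree with at least one edge and a continuous function that is linear and nonconstant on each edge. We write $[x,y]$ for the path between two points, and $\med(x,y,z)$ for the point common to $[x,y]$, $[y,z]$, and $[x,z]$.

\begin{definition}
A \textbf{partial coupling} of $R$ and $R'$ is a compact connected polyhedron $Z\subseteq R\times R'$ such that every nonempty fiber of either projection is connected. Its \textbf{cost} is $\max_{(x,x')\in Z}|f(x)-f'(x')|$. Its \textbf{weight} is the weight of the leaves of $R$ and $R'$ in its projections $S$ and $S'$.
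\end{definition}

The universal distance $d_U(S,S')$ of Bauer, Landi, and M\'emoli~\cite{BLM} is the infimum of the costs of the partial couplings with projections $S,S'$. Their definition allows any compact polyhedron with piecewise linear surjections onto $S$ and $S'$ having connected fibers; passing to its image in $S\times S'$ gives the form used here. The distance $d_U$ is within constant factors of the interleaving and functional distortion distances of Reeb graphs~\cite{BBF}.

\begin{thm}
\label{thm:contour}
Given weighted contour trees $R,R'$ and numbers $\delta>0$ and $\eps$, a deterministic polynomial-time algorithm finds a partial coupling of cost $O(\eps^{-1}\log n)\,\delta$ whose weight is at least $1-\eps$ times that of any partial coupling of cost at most $\delta$.
\end{thm}

In particular, if $d_U(R,R')<\delta$, we obtain subtrees that carry a $(1-\eps)$-fraction of the weight and are at distance $O(\eps^{-1}\log n)\,\delta$. The Reeb graphs of the functions $(1-\lambda)f+\lambda f'$ on the coupling interpolate between them.

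A path in a contour tree can oscillate around every grid level, so we cannot expect rounding to produce isomorphic trees. We will use the grid only at junctions, and compare the paths between junctions by the Fr\'echet distance. For oriented paths $P\subseteq R$ and $P'\subseteq R'$, let $d_F(P,P')$ be the least value of $\max_\Gamma|f-f'|$ over monotone curves $\Gamma\subseteq P\times P'$ from the initial to the final corner. It satisfies the triangle inequality. One can decide whether $d_F(P,P')\le\lambda$, and find a piecewise linear witness $\Gamma$, in polynomial time~\cite{AG}. We need two lemmas before describing the algorithm.

\begin{lem}
\label{lem:median}
Let $Z$ be a partial coupling of cost at most $\delta$.
\begin{itemize}
\item[(i)] The coordinatewise median of three points of $Z$ lies in $Z$.
\item[(ii)] If $(x,x'),(y,y')\in Z$, then $d_F([x,y],[x',y'])\le\delta$. In particular, the maximal heights on these two paths differ by at most $\delta$, and so do the minimal heights.
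\end{itemize}
\end{lem}

\begin{proof}
(i) Let $(x,x'),(y,y'),(z,z')\in Z$ have coordinatewise median $(p,p')$. Under a closed surjection with connected fibers, connected closed sets have connected preimages. The preimage of $[x',y']$ in $Z$ therefore projects to a connected subset of $R$ containing $x$ and $y$, and hence $p$. So the fiber $Z_p\subseteq R'$ over $p$ meets $[x',y']$, and likewise $[y',z']$ and $[x',z']$. If $p'\notin Z_p$, then $Z_p$ lies in one component of $R'\setminus\{p'\}$. That component contains at most one of $x',y',z'$ and misses the path between the other two, a contradiction.

(ii) Take a path in $Z$ from $(x,x')$ to $(y,y')$, and replace each of its points by its median with the two endpoints. By (i), we get a path $(a(t),a'(t))$ in $Z\cap([x,y]\times[x',y'])$. Order the two segments from $x$ to $y$ and from $x'$ to $y'$. The point $(\max_{s\le t}a(s),\max_{s\le t}a'(s))$ is the median of two points of this path and $(y,y')$, so it lies in $Z$. As $t$ varies, it traces the required monotone curve.
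\end{proof}

\begin{lem}
\label{lem:hubs2}
Let $x_1,\dots,x_N\in R$ with $N\le n$. There are sets $H_1,\dots,H_N$ of $O(\log n)$ heights each with the following property. If $I\subseteq[N]$, and $p_1,p_2$ are medians of triples from $\{x_i:i\in I\}$, repetitions allowed, then the minimum and maximum of $f$ on $[p_1,p_2]$ lie in $\bigcup_{i\in I}H_i$.
\end{lem}

\begin{proof}
Make each $x_i$ a vertex and attach a new pendant edge $e_i$ to it. A \emph{boundary vertex} of a subgraph is one of its vertices that is incident to an edge outside it. A \emph{cluster} is a connected subgraph with at most two boundary vertices. Every tree with $O(n)$ edges has a \emph{top tree} of depth $O(\log n)$, that is, a recursive partition of its edge set into two clusters, ending in single edges~\cite{AHLT}. Fix one. Let $H_i$ contain $f(x_i)$ and, for each child of a cluster containing $e_i$, the heights of its boundary vertices and the extreme heights on the path between them.

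Partition the edges into the $e_i$ with $i\in I$ and the maximal clusters of the top tree that contain none of these. Each part of the second kind is a child of a cluster containing some such $e_i$. Call a vertex \emph{shared} if it lies in at least two parts. The shared vertices of a part are its boundary vertices, and each $x_i$ with $i\in I$ is shared.

Every median $p$ of three such points is shared as well. Otherwise $p$ lies in a single part, and the three paths from $p$ to the three points meet three distinct boundary vertices of that part. Thus $[p_1,p_2]$ is either one shared vertex or a concatenation of paths, each joining the two boundary vertices of a part. Its extreme heights have been recorded.
\end{proof}

Fix a grid of step $L\ge\delta$ that contains no vertex height. A \emph{slab} is a closed interval between consecutive grid points. It is \emph{occupied} if it contains the height of a vertex of either tree. A \emph{cell} is a component of the preimage of a slab. A point at grid height lies in exactly two cells, which we call adjacent. This makes the cells of each contour tree into a \emph{cell tree}.

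A \emph{cell pair} $(B,B')$ consists of cells of $R$ and $R'$ over the same occupied slab; there are $O(n^3)$ of these. For distinct cells $B,C$ of one tree, the \emph{bridge} $P(B,C)$ is the shortest path from $B$ to $C$.

\begin{definition}
A \textbf{skeleton} is a rooted tree whose nodes are cell pairs, subject to the following conditions, in which the two cell trees are rooted at the cells of its root.
\begin{itemize}
\item[(i)] The first cells of the children of a node $(B,B')$ lie in the subtrees of distinct children of $B$, and their second cells lie in the subtrees of distinct children of $B'$.
\item[(ii)] If $(C,C')$ is a child of $(B,B')$, then $d_F(P(B,C),P(B',C'))\le3L$.
\end{itemize}
Its weight is the weight of the leaves contained in its cells.
\end{definition}

\begin{lem}
\label{lem:skeleton}
A heaviest skeleton can be found in polynomial time. Every skeleton yields a partial coupling of cost at most $3L$ and at least the same weight.
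\end{lem}

\begin{proof}
Try every root. The best weight $\Phi(B,B')$ at and below a node is the weight of the leaves in $B$ and $B'$, plus the value of a maximum-weight matching between the children of $B$ and of $B'$ in the cell trees. The weight of a pair of children is the largest $\Phi(C,C')$ over the cell pairs in their subtrees that satisfy (ii); the pair is omitted if there is none. A cell has $O(n)$ neighbors, and only cell pairs have to be enumerated, so this takes polynomial time.

Given a skeleton, let $Z$ be the union of the products $B\times B'$ over its nodes and of the witnesses $\Gamma$ for (ii) over its edges. This is a connected polyhedron of cost at most $3L$. By (i), the bridges in $R$ have disjoint interiors, and these avoid the cells of the skeleton. The nonempty fibers over $x\in R$ are therefore of three kinds:
\begin{itemize}
\item if $x$ is interior to a bridge, the fiber is that of a monotone curve;
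\item if $x$ lies in exactly one skeleton cell $B$, the fiber is $B'$, possibly with an end segment of an incident bridge attached;
\item if $x$ lies in two skeleton cells $B,C$, these are parent and child, and the fiber is $B'\cup P(B',C')\cup C'$.
\end{itemize}
All three are connected. The same argument applies to $R'$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:contour}]
Let $\nu=O(\log n)$ be the size bound in Lemma~\ref{lem:hubs2}, and set $q=\lceil3\nu/\eps\rceil$ and $L=q\delta$. Choose $\theta$ so that $\theta+\delta\Z$ contains no vertex height. Apply Lemma~\ref{lem:skeleton} to the grids $\theta+(a+q\Z)\delta$ for $a\in[q]$, and return the heaviest result, or the empty coupling if there is no cell pair. It remains to exhibit a heavy skeleton.

Let $Z$ have cost at most $\delta$ and positive weight. For each leaf in its projections, choose a point $(x_i,x_i')\in Z$ having that leaf as a coordinate, and give the index $i$ the weight of the leaf. Call $i$ \emph{good} for a grid if every height in $H_i$ is farther than $\delta$ from the grid. Each index fails to be good for at most $3\nu\le\eps q$ grids. Fix a grid for which the good indices carry a $(1-\eps)$-fraction of the weight. From now on all indices are good.

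Fix an index $r$, and put $p_{ij}=\med(x_r,x_i,x_j)$ and $p'_{ij}=\med(x'_r,x'_i,x'_j)$. Then $(p_{ij},p'_{ij})\in Z$ by Lemma~\ref{lem:median}(i). By Lemma~\ref{lem:hubs2}, the extreme heights on $[p_{ij},p_{kl}]$ are farther than $\delta$ from the grid. Lemma~\ref{lem:median}(ii) now shows that this path lies over a given slab if and only if $[p'_{ij},p'_{kl}]$ does. Hence the cells $B_{ij}\ni p_{ij}$ and $B'_{ij}\ni p'_{ij}$ are unique, they lie over the same slab, and
\begin{equation}
\label{eq:cells}
B_{ij}=B_{kl}\iff B'_{ij}=B'_{kl}.
\end{equation}
This slab is occupied: either $p_{ij}$ is a vertex, or it is one of $x_r,x_i,x_j$, whose heights are within $\delta$ of leaf heights.

Root the cell trees at $B_{rr}$ and $B'_{rr}$. Then $B_{ij}=\LCA(B_{ii},B_{jj})$, and the cells $B_{ij}$ form a set closed under lowest common ancestors. The cell $B_{ij}$ is an ancestor of $B_{kk}$ exactly when $B_{ij}\in\{B_{ik},B_{jk}\}$. It is an ancestor of $B_{kl}$ exactly when it is an ancestor of both $B_{kk}$ and $B_{ll}$. The same statements hold in $R'$. By \eqref{eq:cells}, the map $B_{ij}\mapsto B'_{ij}$ is therefore an isomorphism of ancestor orders.

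The pairs $(B_{ij},B'_{ij})$ thus form a rooted tree, and closure under lowest common ancestors gives condition (i) of a skeleton. For distinct cells, $P(B_{ij},B_{kl})$ is obtained from $[p_{ij},p_{kl}]$ by removing two end pieces, each inside one cell. These two paths are therefore within Fr\'echet distance $L$, and similarly in $R'$. By Lemma~\ref{lem:median}(ii), corresponding bridges are within $2L+\delta\le3L$, which is condition (ii). This skeleton contains the leaf of every good index.
\end{proof}

%-------------------------
\section{Optimality of the Trade-off}
\label{sec:lower}

We return to merge trees. In this section all leaves have equal weight, and $W=1$.

\begin{thm}
\label{thm:NP}
There is an absolute constant $c>0$ with the following property. Fix an integer $\sigma\ge4$ and $0<\eps\le1/2$ with $c\sigma/\eps\ge1$. For two merge trees of Strahler number at most $\sigma$, it is NP-hard to distinguish between the following cases:
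\begin{itemize}
\item $d_I(T,T')\le1$;
\item every partial labeling of distortion at most $c\sigma/\eps$ misses more than an $\eps$-fraction of the leaves.
\end{itemize}
\end{thm}

Thus the ratio in Corollary~\ref{cor:dI}(i) cannot be lowered to $c\sigma/\eps$ unless $\mathrm P=\mathrm{NP}$. The next theorem bounds the ratio of Theorem~\ref{thm:merge} from below in terms of $n$. We use the Exponential Time Hypothesis (ETH) in the form that 3-SAT with $s$ variables and clauses has no $2^{o(s)}$-time algorithm~\cite{IPZ}.

\begin{thm}
\label{thm:ETH}
Assume ETH. For every $0<\eta<1/2$ there is $c_\eta>0$ such that no polynomial-time algorithm distinguishes $\OPT_1\ge1-\eta$ from $\OPT_{c_\eta\log n/\log\log n}\le\eta$.
\end{thm}

The proofs have three steps. We first prove hardness for linear equations in bounded integers. We then encode such equations in trees, so that distortion $K$ forces an $\Omega(1/K)$-fraction of outliers. Finally, we nest this construction so that the losses accumulate.

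\subsection{Linear Equations in Bounded Integers}

Call a system $Az=b$ of $m$ equations, repetitions allowed, \emph{sparse} if $A$ and $b$ have nonnegative integer entries, every row sum of $A$ lies between $1$ and $5$, and every $b_i$ is at most $3$.

\begin{prop}
\label{prop:PCP}
There is an absolute constant $0<\gamma<1$ such that, for every fixed integer $B\ge1$, it is NP-hard to distinguish sparse systems that have a $0/1$ solution from those in which every integer vector with $\|z\|_\infty\le B$ violates at least $\gamma m$ equations.
\end{prop}

It is essential for Theorem~\ref{thm:NP} that $\gamma$ does not depend on $B$.

Let $\Sigma$ be a finite set. For $x,y,s\in\{0,1\}^\Sigma$, let $x_sy$ agree with $y$ where $s=1$ and with $x$ elsewhere. Norms, expectations, and Fourier coefficients refer to the uniform measure. A \emph{product vector} is a function $\prod_{i\in\Sigma}\varphi_i(x_i)$ with complex unit vectors $\varphi_i\in L^2(\{0,1\})$. We use the following form of the product test theorem of Harrow and Montanaro~\cite{HaMo}, due to Soleimanifar and Wright~\cite{SoWr}. If $\psi\in L^2(\{0,1\}^\Sigma)$ is a unit vector, and $\omega$ is the maximum of $|\langle\psi,\varphi\rangle|^2$ over product vectors $\varphi$, then
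\begin{equation}
\label{eq:product}
\E_{x,y,s}\Big[\psi(x)\psi(y)\overline{\psi(x_sy)}\;\overline{\psi(y_sx)}\Big]\le\frac23+\frac{\omega^2}3 .
\end{equation}
The left side is the acceptance probability of the test, and in particular it is real. Set $\beta=10^{-3}$.

\begin{lem}
\label{lem:degree}
Let $F:\{0,1\}^\Sigma\to\Z\cap[-B,B]$ satisfy $F(x)+F(y)=F(x_sy)+F(y_sx)$ with probability at least $1-\beta$. Put $h=(-1)^F$ and $D=16(13B)^2$. Then $\sum_{|S|>D}\hat h(S)^2\le1/4$.
\end{lem}

\begin{proof}
Let $J=13B$ and $\psi_j=\exp(\mathrm i\pi jF/J)$ for $0\le j\le J$. Then $\psi_0=1$, $\psi_J=h$, and $\|\psi_{j+1}-\psi_j\|\le\pi/13<1/4$. For each $\psi_j$, the left side of \eqref{eq:product} is at least $1-2\beta$, so $\sqrt\omega\ge\omega^2\ge1-6\beta$. After adjusting a phase, we obtain a product vector $\varphi_j=\prod_i\varphi_{j,i}$ with $\|\psi_j-\varphi_j\|^2\le12\beta<1/64$. We take all factors of $\varphi_0$ equal to $1$. It follows that $\|\varphi_{j+1}-\varphi_j\|\le1/2$, and so $|\langle\varphi_j,\varphi_{j+1}\rangle|\ge7/8$.

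The angle $\angle(u,v)=\arccos|\langle u,v\rangle|$ between unit vectors satisfies the triangle inequality. Since $\cos t\le e^{-t^2/2}$ on $[0,\pi/2]$,
\[
\sum_i\angle(\varphi_{j,i},\varphi_{j+1,i})^2\le2\ln(8/7)<1\qquad(0\le j<J).
\]
By Minkowski's inequality, the angles $\alpha_i=\angle(1,\varphi_{J,i})$ satisfy $\sum_i\alpha_i^2\le J^2$. Because $\varphi_J$ is a product vector,
\[
\sum_S|S|\,|\hat\varphi_J(S)|^2=\sum_i\sin^2\alpha_i\le J^2 .
\]
The part of $\varphi_J$ of degree above $D=16J^2$ therefore has norm at most $1/4$. The corresponding part of $h$ has norm at most $1/4+1/8<1/2$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:PCP}]
A Label Cover instance is a bipartite graph with a map $p_e:\Sigma\to\Sigma_0$ on each edge $e=(u,v)$. An assignment of symbols $\lambda_u\in\Sigma_0$ and $\lambda_v\in\Sigma$ satisfies $e$ if $p_e(\lambda_v)=\lambda_u$. For every $\xi>0$, there are fixed alphabets for which it is NP-hard to distinguish satisfiable instances from those in which at most a $\xi$-fraction of the edges can be satisfied~\cite{ALMSS,Raz}. Take $\xi<1/(8D)$.

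Introduce integer variables $G_u(a)$ for $a\in\{0,1\}^{\Sigma_0}$ and $F_v(x)$ for $x\in\{0,1\}^\Sigma$. For every edge $e=(u,v)$ and every tuple $(x,y,s,a)$, write $a^e=a\circ p_e$ and impose
\begin{align}
F_v(x)+F_v(y)&=F_v(x_sy)+F_v(y_sx),\label{eq:E1}\\
G_u(a)+F_v(y)&=F_v(y\oplus a^e)+2F_v(y\wedge a^e),\label{eq:E2}\\
G_u(a)+G_u(\mathbf 1-a)&=1.\label{eq:E3}
\end{align}
A satisfying assignment gives the $0/1$ solution $G_u(a)=a(\lambda_u)$, $F_v(x)=x(\lambda_v)$.

Suppose that integer values bounded by $B$ violate less than a $\beta/6$-fraction of these equations. Then, for at least half of the edges, each of the three families fails with probability at most $\beta$. Fix such an edge, and put $g=(-1)^{G_u}$ and $h=(-1)^{F_v}$. From \eqref{eq:E3} we get $|\hat g(\emptyset)|\le\beta$. For $S\subseteq\Sigma$, let $S^*$ be the set of symbols with an odd number of $p_e$-preimages in $S$. Reducing \eqref{eq:E2} modulo $2$ gives
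\[
1-2\beta\le\E\big[g(a)h(y)h(y\oplus a^e)\big]=\sum_S\hat h(S)^2\,\hat g(S^*).
\]
By \eqref{eq:E1} and Lemma~\ref{lem:degree}, the sets with $|S|\le D$ and $S^*\ne\emptyset$ contribute at least $3/4-3\beta\ge1/2$. By Cauchy--Schwarz, the sum of $\hat h(S)^2\hat g(S^*)^2$ over these sets is at least $1/4$.

We now decode as in~\cite{Hastad}. Each vertex independently picks a set with probability equal to its squared Fourier coefficient, and then a uniform symbol from that set, or any symbol if the set is empty. If $v$ picks a set $S$ as above and $u$ picks $S^*$, then $e$ is satisfied with probability at least $1/D$. The expected fraction of satisfied edges is thus at least $1/(8D)>\xi$.

To make the system sparse, move each variable $z$ on a right side to the left, and replace $-z$ by $\bar z-1$. Here $\bar z$ is a fresh variable for that occurrence, and we add the equation $z+\bar z=1$. Each equation becomes at most three sparse equations that together imply it, and $0/1$ solutions extend. Hence $\gamma=\beta/18$ suffices.
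\end{proof}

\subsection{From Equations to Hierarchies}

Fix a sparse system with $m$ equations and $r$ variables, and an integer $K\ge1$. Put $\ell=2K+2$, and let $\|A\|$ be the sum of the entries of $A$. We build a set $X$ of \emph{tokens} with colors in $[m]$, partitioned into \emph{parcels}.
\begin{itemize}
\item For $j\in[r]$ and $0\le t\le2\ell$, the parcel $P_{j,t}$ has $A_{ij}$ tokens of color $i$. It has \emph{position} $t$.
\item One extra parcel $E$ has $b_i$ tokens of color $i$. It has position $0$ in the \emph{first arrangement} and position $2\ell$ in the \emph{second arrangement}.
\end{itemize}
Thus $|X|=(4K+5)\|A\|+\|b\|_1$, and
\begin{equation}
\label{eq:size}
Km\le|X|\le48Km .
\end{equation}
Let $c_t=\max\{0,t-\ell\}$ and $s_t=\min\{t,\ell\}$. Set $u(x,x)=0$, and for distinct tokens in the first arrangement set
\[
u(x,y)=\begin{cases}
c_t&\text{if $x,y$ lie in the same parcel, at position $t$,}\\
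\max\{s_t,s_{t'}\}&\text{if they lie in different parcels, at positions $t,t'$.}
\end{cases}
\]
Define $u'$ in the same way from the second arrangement. These are the merge heights of a tree in which each parcel comes together at height $c_t$ and joins a common spine at height $s_t\ge c_t$. In particular, $u$ and $u'$ satisfy the ultrametric inequality.

For each $j$, the parcels $P_{j,t}$ act as a conveyor belt. Parcels can be repacked at the two ends, where $c_t=s_t$, but they must travel intact through the middle. Advancing belt $j$ by $z_j$ steps carries $z_j$ copies of the $j$th column of $A$ from one end to the other, and the load to be carried is $b$.

A \emph{token matching} is a color-preserving injection $\phi$ from a subset of $X$ into $X$. Its \emph{distortion} is $\max|u(x,y)-u'(\phi x,\phi y)|$, and its \emph{defect} is the number of tokens outside its domain.

\begin{lem}
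\label{lem:belt}
\leavevmode
\begin{itemize}
\item[(i)] For each $z\in\{0,1\}^r$, some token matching has distortion at most $1$ and defect $\|Az-b\|_1$.
\item[(ii)] If a token matching has distortion at most $K$ and defect $\Delta<m$, then some $z\in\Z^r$ has $\|z\|_\infty\le K+2$ and $\|Az-b\|_1\le2\Delta$.
\end{itemize}
\end{lem}

\begin{proof}
(i) Map $P_{j,t}$ onto $P_{j,t+z_j}$ whenever $t+z_j\le2\ell$. At position $0$, the remaining sources have color counts $b$ and the remaining targets have color counts $Az$. At position $2\ell$ these counts are exchanged. Match as many remaining tokens as possible within each of these two positions. The defect is $\|Az-b\|_1$.

Positions change by at most one, and $c_t$ and $s_t$ are $1$-Lipschitz in $t$. Two tokens can start or cease to share a parcel only if both stay at position $0$ or both stay at position $2\ell$, where $c_t=s_t$. So the distortion is at most $1$.

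(ii) Let $Q$ be the set of tokens at positions $0$ and $1$ in the first arrangement. Let $C'$ be the set of tokens at positions at most $K+1$ in the second.

We first show that all matched tokens of $Q$ are sent into $C'$. There are more than $2\|A\|-m\ge\|A\|$ of them, and their images have pairwise $u'$-values at most $K+1<\ell$. The images do not all lie in one parcel, because $|P_{j,t}|\le\|A\|$ and distinct tokens of $E$ have $u'$-value $\ell$. Each image can therefore be compared with one in another parcel. Its position $t$ then satisfies $s_t\le K+1$, so it lies in $C'$.

Fix a matched token $x_0\in Q$. Then $C'=\{y:u'(y,\phi x_0)\le K+1\}$. If $\phi x\in C'$, then $u(x,x_0)\le2K+1<\ell$, so $x$ has position $t\le2K+1$. At such a position $c_t=0$. By the ultrametric inequality, every matched token in the parcel of $x$ is also sent into $C'$.

Let $C$ be the union of $E$ and all parcels $P_{j,t}$ that have a token sent into $C'$. Let $k_j\le2K+2$ be the number of the latter with first index $j$. The color counts of $C$ are $b+A(k_j)_j$, and those of $C'$ are $(K+2)A\mathbf 1$. The map $\phi$ is a bijection from the matched tokens of $C$ to the tokens of $C'$ in its image. Exactly $\Delta$ tokens of $X$ lie outside the domain, and exactly $\Delta$ lie outside the image. So the two count vectors differ by at most $2\Delta$ in the $\ell^1$-norm, and $z_j=K+2-k_j$ is as required.
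\end{proof}

\subsection{Nesting the Construction}

Fix integers $k\ge1$ and $N\ge2$, and put $\Lambda=\ell+3K$. For a word $\mathbf x=x_1\cdots x_p$ of tokens with $0\le p\le k$, define
\[
o(\mathbf x)=-\Lambda\sum_{i=1}^p\col(x_i)\,(m+1)^{k-i}.
\]
The colors are nonzero digits in base $m+1$. Hence
\begin{equation}
\label{eq:sep}
|o(\mathbf x)-o(\mathbf y)|<\Lambda\ \Longrightarrow\ \text{$\mathbf x$ and $\mathbf y$ have the same length and color sequence.}
\end{equation}

The merge tree $T$ has, for each $\mathbf x\in X^k$, a \emph{center} at height $o(\mathbf x)$ joined to $N$ leaves at height $o(\mathbf x)-3K$. If two words have longest common prefix $\mathbf p$, followed by tokens $x\ne y$, then their centers merge at height $o(\mathbf p)+u(x,y)$. This defines a merge tree, since $0\le u\le\ell$ and extending a word lowers $o$ by at least $\Lambda$. The tree $T'$ is defined in the same way from $u'$.

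The two trees have $O(N|X|^k)$ vertices. Each center has order $2$. On each of the $k$ layers, the parcels raise the order by at most one and the spine raises it by at most one more. So both Strahler numbers are at most $2k+2$.

Let $\tau_\lambda$ be the largest fraction of $X$ in the domain of a token matching of distortion at most $\lambda$.

\begin{lem}
\label{lem:nest}
These trees satisfy $\OPT_1\ge\tau_1^k$ and $1-\OPT_K\ge(1-1/N)(1-\tau_K^k)$.
\end{lem}

\begin{proof}
For the first inequality, apply a token matching letter by letter, and pair the leaves under corresponding centers.

For the second, let $\dis(\Pi)\le K$. Call $\mathbf x\in X^k$ \emph{busy} if at least two of its leaves in $T$ are covered. Choose two such leaves and a partner in $T'$ for each. The partners have height at most $o(\mathbf x)-2K$, and they merge within $K$ of $o(\mathbf x)$. They therefore merge at a branching vertex. Every branching vertex of $T'$ is a center or has height in $[o(\mathbf p),o(\mathbf p)+\ell]$ for a word $\mathbf p$ shorter than $k$. Since $\ell+K<\Lambda$, \eqref{eq:sep} shows that the partners merge at the center of a word $\Psi(\mathbf x)$ with the same colors as $\mathbf x$.

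Let $\mathbf x\ne\mathbf y$ be busy. Their centers merge at least $\Lambda$ above both $o(\mathbf x)$ and $o(\mathbf y)$. A partner chosen for $\mathbf x$ and one chosen for $\mathbf y$ therefore merge strictly above both heights. So $\Psi(\mathbf x)\ne\Psi(\mathbf y)$, and $\Psi$ changes the merge height of the two centers by at most $K$. By \eqref{eq:sep} again, $\Psi$ preserves the length of the longest common prefix. The tokens following that prefix then satisfy $|u-u'|\le K$.

Fix a prefix of length $p<k$. The previous paragraph shows that $x_{p+1}\mapsto\Psi(\mathbf x)_{p+1}$, for the busy words $\mathbf x$ with this prefix, is a well-defined token matching of distortion at most $K$. Each prefix thus has at most $\tau_K|X|$ one-letter continuations among busy words, and at most a $\tau_K^k$-fraction of the words are busy. Every other word has at least $N-1$ uncovered leaves. The same argument applies to the leaves of $T'$, with the token matchings inverted.
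\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:NP}]
Let $c=\gamma/2880$. Take $K=\lceil c\sigma/\eps\rceil\le2c\sigma/\eps$, $k=\lfloor\sigma/2\rfloor-1\ge\sigma/5$, and $N=4$. Apply the construction to a system from Proposition~\ref{prop:PCP} with $B=K+2$. The trees have Strahler number at most $\sigma$, and polynomial size because $K$ and $k$ are fixed.

If the system has a $0/1$ solution, then $\tau_1=1$ by Lemma~\ref{lem:belt}(i). Hence $\OPT_1=1$, and $d_I(T,T')\le1$ by Theorem~\ref{thm:source}.

In the other case, Lemma~\ref{lem:belt}(ii) shows that every token matching of distortion at most $K$ has defect at least $\gamma m/2$. By \eqref{eq:size}, $\tau_K\le1-\gamma/(96K)$, and so $\tau_K^k\le e^{-\gamma k/(96K)}\le e^{-3\eps}$. Lemma~\ref{lem:nest} gives $1-\OPT_K\ge\frac34(1-e^{-3\eps})$, which exceeds $\eps$ for $0<\eps\le1/2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ETH}]
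Choose an integer $\kappa$ with $e^{-\kappa/288}\le\eta/2$, and put $\xi=\eta/\kappa$ and $N=\lceil2/\eta\rceil$. H\aa stad~\cite{Hastad} gives a polynomial-time reduction from 3-SAT to systems of congruences $z_1+z_2+z_3\equiv e\pmod2$ with $e\in\{0,1\}$. For a satisfiable formula, all but a $\xi$-fraction of the congruences can be satisfied. For an unsatisfiable formula, at most two thirds can.

Replace each congruence by $z_1+z_2+z_3+2y=e+2$, with a fresh variable $y$. This system is sparse. For $0/1$ values of the $z_i$, a choice of $y\in\{0,1\}$ makes the error $0$ if the congruence holds and $1$ otherwise. So some $0/1$ vector has $\|Az-b\|_1\le\xi m$ in the satisfiable case. In the unsatisfiable case, every integer vector has $\|Az-b\|_1\ge m/3$. For every $K$, Lemma~\ref{lem:belt} and \eqref{eq:size} give $\tau_1\ge1-\xi/K$ in the first case and $\tau_K\le1-1/(288K)$ in the second. With $k=\kappa K$, Lemma~\ref{lem:nest} gives $\OPT_1\ge1-\eta$ and $\OPT_K\le\eta$, respectively.

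For a formula of size $s$, take $K=\lceil\sqrt s\,\rceil$. Since $m=s^{O(1)}$, we have $\log n=O(\sqrt s\log s)$, with constants depending on $\eta$. Hence $K\ge c_\eta\log n/\log\log n$ for a suitable $c_\eta>0$. A polynomial-time distinguisher would decide 3-SAT in time $2^{O(\sqrt s\log s)}$, contradicting ETH.
\end{proof}

%-------------------------
\section{Concluding Remarks and Discussion}
\label{sec:discussion}

We have shown that the labels needed to interpolate between two merge trees can be found efficiently for all but an $\eps$-fraction of the leaves, and that the best possible loss in distortion is $\Theta(\sigma/\eps)$. The algorithm only rounds heights and solves bipartite matching problems. It does not approximate $d_I$ itself: the distortion it returns, divided by $\lceil2\sigma/\eps\rceil$, is a lower bound on $d_I(T,T')$, but it is an upper bound only for the spanned subtrees. The weights let the user decide which features are most costly to discard.

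Two gaps remain in the dependence on $n$. Theorems~\ref{thm:merge} and~\ref{thm:ETH} differ by a factor $\log\log n$. Moreover, the positive instances of Theorem~\ref{thm:ETH} contain a few outliers, whereas those of Theorem~\ref{thm:NP} contain none. We do not know whether a nearly logarithmic lower bound holds under the promise $d_I\le1$.

For ensembles, our results align each tree with a reference tree, but different trees may discard different leaves of the reference. It would be useful to compute one labeling of a whole ensemble with a loss independent of the number of trees, so that the labeled $1$-center of~\cite{GMOTWW} could be applied directly. It is also natural to ask whether Theorem~\ref{thm:contour} extends to Reeb graphs of bounded treewidth.

%-------------------------
\end{document}
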